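# The large bulk viscosity limit of the 3D compressible FENE model: large density, ill-prepared data and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Wu, Yao and Yu justified the global-in-time incompressible limit of the compressible FENE dumbbell model on $\mathbb T^3$ as the bulk viscosity $\nu$ tends to infinity. Their data are small, the density fluctuation and the potential part of the velocity are $O(\nu^{-1/2})$, and their uniform rate is $\nu^{-1/2}$. We allow arbitrary positive densities and potential velocities of size up to a small multiple of $\nu^{+1/2}$. The remaining data may be large, provided the limit solution stays bounded. The limit is the inhomogeneous incompressible FENE system. We obtain the uniform-in-time rate $\nu^{-1}$ for well-prepared data and for regular ill-prepared data, and we describe the density for all times. Both the rate $\nu^{-1}$ and the threshold $\nu^{1/2}$ are sharp.

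## 1. Introduction

### 1.1 The equations

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ with normalized measure. We write $\bar f$ for the mean of $f$ and $\mathbb P$ for the Leray projector. Fix an integer $m\ge3$, numbers $\mu,k>0$, and a pressure law $P\in C^\infty(0,\infty)$ with $P'>0$. Fix also $\gamma\in(0,P'(1))$. Constants may depend on these parameters.

On the unit ball $B\subset\mathbb R^3$ let $\mathcal U=-k\log(1-|R|^2)$ and $\psi_\infty=e^{-\mathcal U}/\int_Be^{-\mathcal U}$. Write the polymer distribution as $\psi_\infty(1+g)$. Let $\mathcal H$ and $\mathcal V$ be the mean-zero subspaces of $L^2(\psi_\infty dR)$ and $H^1(\psi_\infty dR)$, with $|g|_{\mathcal V}=|\nabla_Rg|_{L^2(\psi_\infty)}$. For $h\in\mathcal V$ and a matrix $S$, set

$$\langle\mathcal Fg,h\rangle=\int_B\nabla_Rg\cdot\nabla_Rh\,\psi_\infty,\qquad \langle\mathcal B(S,f),h\rangle=\int_Bf\,SR\cdot\nabla_Rh\,\psi_\infty,\qquad \tau(g)=\int_BR\otimes\nabla\mathcal U\,g\,\psi_\infty .$$

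Put $\nu=2\mu+\lambda$, $L=\mu\Delta\mathbb P+\nu\nabla\operatorname{div}$ and $D_t=\partial_t+u\cdot\nabla$. The compressible FENE system of [1] is

$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho D_tu-Lu+\nabla P(\rho)=\operatorname{div}\tau(g),\qquad D_tg+\mathcal Fg=\mathcal B(\nabla u,1+g).\tag{C}$$

The last equation is the weak form in $R$ of the Fokker–Planck equation with no-flux boundary condition. The inhomogeneous incompressible system is

$$\begin{gathered}\varrho_t+v\cdot\nabla\varrho=0,\qquad \varrho(v_t+v\cdot\nabla v)-\mu\Delta v+\nabla\Pi=\operatorname{div}\tau(\varphi),\qquad \operatorname{div}v=0,\\ \varphi_t+v\cdot\nabla\varphi+\mathcal F\varphi=\mathcal B(\nabla v,1+\varphi).\end{gathered}\tag{I}$$

Mass and momentum are conserved. We always normalize $\bar\rho=\bar\varrho=1$, $\overline{\rho u}=\overline{\varrho v}=0$ and $\bar\Pi=0$.

We write $\|\cdot\|_j$ for the norm of $H^j(\mathbb T^3)$ or $H^j(\mathbb T^3;\mathcal H)$, and denote both spaces by $H^j$. The norms of $H^j(\mathcal V)$ and $H^j(\mathcal V')$ are $\|\cdot\|_{j,+}$ and $\|\cdot\|_{j,-}$. Solutions of (C) are understood in the class

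$$\rho>0,\qquad(\rho,u,g)\in C_tH^m,\qquad u\in L^2_{\rm loc}H^{m+1},\qquad g\in L^2_{\rm loc}H^m(\mathcal V).$$

### 1.2 Previous results

To my knowledge, the best result on this limit for (C) is that of Gao, Wu, Yao and Yu [1]. For large $\nu$ they prove global existence when

$$\|u_0\|_m+\|g_0\|_m+\nu^{1/2}\big(\|\rho_0-1\|_m+\|(I-\mathbb P)u_0\|_m\big)\ll1.\tag{1.1}$$

They compare the solution with a solution of (I) having $\varrho\equiv1$ and obtain

$$\|\mathbb P(\rho u)-v\|_{m-1}+\|g-\varphi\|_{m-1}\lesssim\begin{cases}\nu^{-1/2}(1+t)^{-1/2},&t\le\nu,\\ \nu^{-1}e^{-ct/\nu},&t>\nu.\end{cases}\tag{1.2}$$

For fixed viscosities, see [3, 4]. For the homogeneous incompressible model, see [2].

More is known for fluids without polymers.

- Danchin and Mucha [5] treat large velocities and nearly constant densities. In 3D they assume that the limit solution is global.
- For large densities and divergence-free data on $\mathbb T^2$, they obtain the rate $\nu^{-1/2}$ on bounded time intervals [6].
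- In [7] they obtain global solutions with bounded density when $\operatorname{div}u_0=O(\nu^{-1/2})$. In 3D the whole velocity must be small.
- Later large-data results concern planar [8, 9] or axisymmetric [10, 11] flows. The rate $\nu^{-1/2}$ is obtained for well-prepared planar micropolar flows in [12].
- When both viscosities tend to infinity, Danchin [13] derives a slow equation for the density, for small density fluctuations.

Several of these works allow vacuum or rough densities, which we do not.

### 1.3 New results

**The initial layer.** Let $\mathcal D_\rho=-\operatorname{div}(\rho^{-1}\nabla\,\cdot)$, acting on mean-zero functions. Define

$$\mathbb P_\rho u=u+\rho^{-1}\nabla\mathcal D_\rho^{-1}\operatorname{div}u,\qquad z(t)=-\rho_0^{-1}\nabla e^{-\nu t\mathcal D_{\rho_0}}\mathcal D_{\rho_0}^{-1}\operatorname{div}u_0,\qquad A=\|\operatorname{div}u_0\|_{m-1}.$$

Then $\mathbb P_\rho u$ is divergence free, $u_0=\mathbb P_{\rho_0}u_0+z(0)$, and $\rho_0z_t=\nu\nabla\operatorname{div}z$. The layer $z$ decays like $Ae^{-c\nu t}$.

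**The slow profile.** Put $\sigma=\int_BR_1^2\psi_\infty=1/(2k+5)$ and $\epsilon=(\nu+\sigma)^{-1}$. Define $W=W[\rho]$ and $G=G[\rho]$ by

$$\operatorname{curl}W=0,\quad\operatorname{div}W=P(\rho)-\overline{P(\rho)},\quad\overline{\rho W}=0,\qquad G=\tfrac12\big(R\cdot(\nabla W)R-\sigma\operatorname{div}W\big).$$

**Limit solutions.** A *bounded solution* of (I) is a global solution with $\inf\varrho>0$ and

$$(\varrho,v,\varphi)\in L^\infty(\mathbb R_+;H^m),\qquad\varphi\in L^2_{\rm loc}H^{m-1}(\mathcal V),\qquad v_t,\nabla\Pi\in L^2_{\rm loc}H^{m-2}.$$

It is *$M$-decaying* if $\varrho\ge1/M$, $\|\varrho\|_m\le M$ and $\|v\|_m+\|\varphi\|_m\le Me^{-t/M}$.

**Data.** Data for (C), which may depend on $\nu$, are *$M$-admissible* if

$$\rho_0\ge1/M,\qquad\|\rho_0\|_m,\ \|\mathbb P_{\rho_0}u_0\|_m,\ \|g_0\|_m\le M,\qquad\min\{A,\|\rho_0\|_{m+1}\}\le M.$$

Given such data and an $M$-decaying solution, set

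$$\delta=\big\|\big(\rho_0-\varrho(0),\ \mathbb P_{\rho_0}u_0-v(0),\ g_0-\varphi(0)\big)\big\|_{m-1}+\frac1\nu+\frac A{\sqrt\nu},\qquad a=\|\rho_0-1\|_m+\frac{1+A}\nu .$$

In the *regular case*

$$k>1,\qquad\|\rho_0\|_{m+1}\le M,\qquad\|\varphi(0)\|_{m-1,+}\le M,\tag{R}$$

the term $A/\sqrt\nu$ in $\delta$ may be replaced by $A^2/\nu$.

**Theorem 1.** For every $M\ge1$ there are $\delta_0,\kappa,C>0$ with the following property. Let $(\varrho,v,\varphi)$ be $M$-decaying, let the data be $M$-admissible, and suppose $\delta\le\delta_0$. Then (C) has a unique global solution, and for all $t\ge0$,

$$\rho\ge1/C,\qquad\|\rho-1\|_m\le Ca\,e^{-\gamma\epsilon t},\tag{1.3}$$

$$\|u-z-\epsilon W[\rho]\|_m+\|g-\epsilon G[\rho]\|_m\le C\big(e^{-\kappa t}+\epsilon^2a\,e^{-\gamma\epsilon t}\big),\tag{1.4}$$

$$\|\mathbb P(\rho u-\varrho v)\|_{m-1}+\|g-\varphi\|_{m-1}+\|u-z-v\|_{L^2(t,t+1;H^m)}\le C\big(\delta e^{-\kappa t}+\epsilon a\,e^{-\gamma\epsilon t}\big).\tag{1.5}$$

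If $k>1$, the right side of (1.5) also bounds $\|u-z-v\|_{m-1}$. For $k\le1$ it does so after adding $C\nu^{-1/2}e^{-\kappa t}$.

Finally, let $\varrho_\infty=\lim_{t\to\infty}\varrho(t)$. The problem $r_s+\operatorname{div}(rW[r])=0$, $r(0)=\varrho_\infty$, has a global $H^m$ solution, and

$$\sup_{t\ge0}\|\rho(t)-\varrho(t)+\varrho_\infty-r(\epsilon t)\|_{m-2}\le C\delta.\tag{1.6}$$

The next theorem supplies decaying limit solutions.

**Theorem 2.** (a) For every $M$ there are $\eta_0>0$ and $M'\ge M$ such that the following holds for all $M$-admissible data with

$$\|\mathbb P_{\rho_0}u_0\|_0+\|g_0\|_0+(1+A)\nu^{-1/2}\le\eta_0 .$$

System (I) with data $(\rho_0,\mathbb P_{\rho_0}u_0,g_0)$ has a unique bounded solution, and it is $M'$-decaying. System (C) has a unique global solution, and (1.3)–(1.6) hold with $\delta=\nu^{-1}+A\nu^{-1/2}$.

(b) Every bounded solution of (I) with $1+\varphi\ge0$, whatever its size, is $M$-decaying for some $M$.

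**Theorem 3 (sharpness).** (a) Let $(\varrho,v,\varphi)$ be $M$-decaying with $\varrho(0)\not\equiv1$, and give (C) the same data. For every sufficiently large fixed $t$,

$$\liminf_{\nu\to\infty}\nu\|g(t)-\varphi(t)\|_0>0,\qquad\liminf_{\nu\to\infty}\nu\|u-v\|_{L^2(t,t+1;H^1)}>0.$$

(b) Let $\rho_0=1$, $g_0=0$ and $u_0=\alpha\sqrt\nu\,\nabla(\cos x_1+\cos2x_2)$, with $\alpha>0$ small and fixed. For $0<t\le1$,

$$\limsup_{\nu\to\infty}\Big\|\operatorname{curl}(\rho u)(t)+\tfrac65\alpha^2\sin x_1\sin2x_2\,e_3\Big\|_0\le C\sqrt t .$$

In (b) the projected data generate the rest state, but the layer leaves behind a vorticity of order one. So $A=o(\sqrt\nu)$, which gives convergence in Theorem 2(a), cannot be weakened to $A=O(\sqrt\nu)$.

**Comparison with [1].**

| | [1] | This paper |
|---|---|---|
| Density | $1+O(\nu^{-1/2})$ | any positive $H^m$ function |
| Potential velocity | $O(\nu^{-1/2})$ | any bounded size; up to $c\,\nu^{1/2}$ if $\rho_0\in H^{m+1}$ |
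| Other data | small in $H^m$ | small in $L^2$, or any size if the limit solution is bounded |
| Uniform rate | $\nu^{-1/2}$ | $\nu^{-1}$ if $A=O(\nu^{-1/2})$, or if $A=O(1)$ and (R) holds |

For the data (1.1) and the homogeneous limit used in [1], we have $\delta,a=O(\nu^{-1/2})$. Thus (1.5) improves (1.2) to $\nu^{-1/2}e^{-\kappa t}+\nu^{-3/2}e^{-\gamma\epsilon t}$. With the limit solution of Theorem 2(a), the error for the same data is $\nu^{-1}e^{-\kappa t}+\nu^{-3/2}e^{-\gamma\epsilon t}$.

**Method.** The field $u-\epsilon W$ is a version of the effective velocity of Hoff, Lions and Haspot (see [13, 14]). The equation for $r$ is the periodic analogue of the limit equation in [13]. Gaining a factor $\nu^{-1}$ from the heat equation for $\operatorname{div}u$ is an idea used in [5, 6], and the variable $\mathbb P(\rho u)$ comes from [1].

We add two main ingredients. The corrector $G$ removes the slowly decaying polymer stress exactly, at the cost of replacing $\nu$ by $\nu+\sigma$. Lemma 3.2 gives a linear estimate, uniform in $\nu$, for large densities and ill-prepared data.

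## 2. Preliminaries

We use Masmoudi's Poincaré and Hardy inequalities [2], also stated in [1, §2]. For every $k>0$ and $g\in\mathcal V$,

$$|g|_{\mathcal H}+\int_B\frac{|g|\psi_\infty}{1-|R|}\le C|g|_{\mathcal V}.$$

The second bound justifies an integration by parts with a cutoff near $\partial B$, which gives $\tau(g)=\int_BR\otimes\nabla_Rg\,\psi_\infty$. Since $\tau$ is symmetric and $\mathcal H$ is dense in $\mathcal V'$, we have, for every $\eta>0$,

$$\langle\mathcal B(S,1),g\rangle=S:\tau(g),\qquad|\mathcal B(S,f)|_{\mathcal V'}\le|S||f|_{L^2(\psi_\infty)},\qquad|\tau(g)|\le\eta|g|_{\mathcal V}+C_\eta|g|_{\mathcal H}.\tag{2.1}$$

For $k>1$ the classical Hardy inequality reads $\int_Bf^2(1-|R|)^{-2}\psi_\infty\le C|f|^2_{H^1(\psi_\infty)}$. With an integration by parts, it gives

$$|\tau(g)|\le C|g|_{\mathcal H},\qquad|\mathcal B(S,1+g)|_{\mathcal H}\le C|S|(1+|g|_{\mathcal V})\qquad(k>1).\tag{2.2}$$

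We use the following standard inequalities without comment. One factor may be Hilbert-valued.

$$\begin{gathered}\|fh\|_j\le C\|f\|_n\|h\|_j\quad(0\le j\le n,\ n\ge2),\qquad\|fh\|_m\le C(\|f\|_{m-1}\|h\|_m+\|f\|_m\|h\|_{m-1}),\\ \|[\partial^\alpha,f]h\|_0\le C\|f\|_m\|h\|_{|\alpha|-1}\quad(1\le|\alpha|\le m),\qquad|(u\cdot\nabla f,f)_{H^j}|\le C\|u\|_m\|f\|_j^2\quad(0\le j\le m).\end{gathered}$$

Energy identities are justified by mollifying in $x$ and using Friedrichs' lemma.

**Lemma 2.1.** Fix $\nu\ge\mu$. For $H^m$ data with $\min\rho_0>0$, (C) has a unique local solution. Its existence time is bounded below in terms of $\nu$, $\min\rho_0$ and the norms of the data. Bounded solutions of (I) are determined by their data.

*Proof.* Let $T\le1$. By (2.1), on $(0,T)$ we have

$$\|\tau(g)\|_{L^2H^j}\le\omega(T)\big(\|g\|_{L^\infty H^j}+\|g\|_{L^2H^j(\mathcal V)}\big),$$

where $\sqrt T\le\omega(T)\to0$ as $T\to0$.

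Take $\hat u$ in the ball $\|\hat u\|_{L^\infty H^m}+\|\hat u\|_{L^2H^{m+1}}\le N$, which is complete for the $L^2H^1$ distance. Solve the linear equations for $\rho$ and $g$ with velocity $\hat u$, by characteristics and Galerkin's method respectively. Then solve the linear parabolic system

$$\rho u_t-Lu=\operatorname{div}\tau(g)-\nabla P(\rho)-\rho\hat u\cdot\nabla\hat u .$$

If $N\sqrt T\le1$, then $\rho$ and $1/\rho$ are bounded in $H^m$ independently of $N$. Also

$$\tfrac d{dt}\|g\|_m^2+\|g\|_{m,+}^2\le C(1+\|\hat u\|_{m+1}^2)(1+\|g\|_m^2).$$

Hence $\|u\|_{L^\infty H^m}+\|u\|_{L^2H^{m+1}}\le C\|u_0\|_m+C_N\omega(T)$. The ball is therefore invariant for large $N$ and small $T$.

Denote differences by primes. The $L^2$ energy estimates, with $\|\rho'u_t\|_{H^{-1}}\le C\|\rho'\|_0\|u_t\|_1$, give

$$T^{-1/2}\|\rho'\|_{L^\infty H^0}+\|g'\|_{L^\infty H^0}+\|g'\|_{L^2H^0(\mathcal V)}\le C_N\|\hat u'\|_{L^2H^1},$$

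$$\|u'\|_{L^2H^1}\le C_N\big(\|\tau(g')\|_{L^2H^0}+\|\rho'\|_{L^\infty H^0}+\|\hat u'\|_{L^1H^1}\big)\le C_N\omega(T)\|\hat u'\|_{L^2H^1}.$$

So the map is a contraction for small $T$. The same difference estimates apply to (I), where the pressure drops out. ∎

## 3. Estimates uniform in $\nu$

For $0\le\kappa\le1$ write $\|f\|_{L^p_\kappa E}=\|e^{\kappa s}f(s)\|_{L^p(0,t;E)}$. This is a nondecreasing function of $t$.

### 3.1 The fast heat equation and the layer

**Lemma 3.1.** Suppose $\rho\ge1/K$ and $\|\rho\|_m\le K$ on $[0,T]$. Let $0\le j\le m$. On mean-zero functions, $\mathcal D_\rho:H^{j+1}\to H^{j-1}$ is an isomorphism. If $\nu\ge\nu_0(K)$ and $\theta_t+\nu\mathcal D_\rho\theta=F$ with $\bar\theta=0$, then

$$\nu\|\theta\|_{L^1_\kappa H^{j+1}}\le C\big(\|\theta(0)\|_j+\|F\|_{L^1_\kappa H^j}\big).\tag{3.1}$$

If moreover $\theta(0)=0$, then

$$\sqrt\nu\|\theta\|_{L^\infty_\kappa H^j}+\nu\|\theta\|_{L^2_\kappa H^{j+1}}\le C\|F\|_{L^2_\kappa H^{j-1}},\qquad\nu\|\theta\|_{L^\infty_\kappa H^j}\le C\|F\|_{L^\infty_\kappa H^{j-1}}.\tag{3.2}$$

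All bounds depend only on $K$.

*Proof.* The commutator estimate and interpolation give

$$(\rho^{-1}\nabla\theta,\nabla\theta)_{H^j}\ge c\|\nabla\theta\|_j^2-C\|\nabla\theta\|_0^2.$$

Use the equivalent scalar product $(\cdot,\cdot)_*=(\cdot,\cdot)_{H^j}+C_1(\cdot,\cdot)_{L^2}$ with $C_1$ large. Then $(\mathcal D_\rho\theta,\theta)_*\ge c\|\theta\|_{j+1}^2$. The Lax–Milgram theorem gives the isomorphism, and Lions' theorem solves the parabolic problem.

For large $\nu$, the function $Y=e^{\kappa t}\|\theta\|_*$ satisfies

$$\tfrac12(Y^2)'+c\nu e^{2\kappa t}\|\theta\|_{j+1}^2\le e^{2\kappa t}(F,\theta)_* .$$

To obtain (3.1), divide by $(Y^2+\eta)^{1/2}$, integrate, let $\eta\to0$, and use $\|\theta\|_*\le C\|\theta\|_{j+1}$. To obtain (3.2), use $(F,\theta)_*\le\frac{c\nu}2\|\theta\|_{j+1}^2+C\nu^{-1}\|F\|_{j-1}^2$ and integrate the resulting differential inequality. ∎

By induction on $i$, the lemma gives $\|\mathcal D_{\rho_0}^{i/2}f\|_0\simeq\|f\|_i$ for $0\le i\le m+1$. If $\|\rho_0\|_{m+1}\le M$, this also holds for $i=m+2$. The spectral theorem therefore yields, for $M$-admissible data,

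$$\|z\|_m+t\|z_t\|_m+\sqrt{\nu t}\,\|\operatorname{div}z\|_m\le CAe^{-c\nu t}.\tag{3.3}$$

For large $\nu$ it also yields

$$\nu\|z\|_{L^1_\kappa H^{m+1}}+\sqrt\nu\|z\|_{L^2_\kappa H^{m+1}}\le CA\qquad\text{if }\|\rho_0\|_{m+1}\le M.\tag{3.4}$$

Indeed, $\int_0^\infty\nu\zeta e^{(c-2\zeta)\nu t}dt\le1$ for every eigenvalue $\zeta\ge c$. This bounds $\sqrt\nu\,e^{c\nu t/2}z$ in $L^2H^{m+1}$, and the $L^1$ bound follows by Cauchy–Schwarz.

### 3.2 The coupled linear system

For $j\in\{m-1,m\}$ define

$$X_j[w,h](t)=\|(w,h)\|_{L^\infty_\kappa H^j}+\|w\|_{L^2_\kappa H^{j+1}}+\|h\|_{L^2_\kappa H^j(\mathcal V)}.$$

**Lemma 3.2.** Suppose that on $[0,T]$

$$\rho_t+\operatorname{div}(\rho u)=0,\qquad\rho\ge1/K,\qquad\|\rho\|_m\le K,\qquad\int_0^T\|u\|_m\le K.$$

There are $\kappa_0,\eta_*,\nu_0>0$, depending only on $K$, such that the following holds for $\kappa\le\kappa_0$ and $\nu\ge\nu_0$. Let $X=X_j[w,h]$ be finite, and let

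$$\rho w_t-Lw-\operatorname{div}\tau(h)=f_1+f_2,\qquad D_th+\mathcal Fh-\mathcal B(\nabla w,1)=f_3+f_4 .$$

Assume that, for a constant $K'$ and a function $b(t)\ge0$,

$$\|f_4\|_{j,-}\le\big(\eta_*+K'\mathbf 1_{[0,K']}(t)\big)\|w\|_{j+1}+b.\tag{3.5}$$

Put

$$D(t)=\|(w,h)(0)\|_j+\|(f_1,f_3)\|_{L^1_\kappa H^j}+\|f_2\|_{L^2_\kappa H^{j-1}}+\|(b,\overline{\rho w})\|_{L^2_\kappa}.$$

Then

$$X(t)+\nu e^{\kappa t}\int_{(t-1)_+}^t\|\operatorname{div}w\|_j\le C(K,K')\,D(t).$$

*Proof.* **The divergence.** Let $F=\mu\Delta\mathbb Pw+\operatorname{div}\tau(h)+f_2$ and $d=\operatorname{div}w$. Then

$$w_t=\rho^{-1}(\nu\nabla d+f_1+F),\qquad d_t+\nu\mathcal D_\rho d=\operatorname{div}(f_1/\rho)+\operatorname{div}(F/\rho).$$

Split $d=d_1+d_2$, where $d_2$ has zero initial value and source $\operatorname{div}(F/\rho)$. Lemma 3.1 at level $j-1$ gives

$$\nu\|d_1\|_{L^1_\kappa H^j}\le CD,\qquad\nu\|d_2\|_{L^2_\kappa H^j}\le C(X+D).\tag{3.6}$$

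Consequently

$$\|w_t\|_{j-1}\le p_1+p_2,\qquad\|p_1\|_{L^1_\kappa}\le CD,\qquad\|p_2\|_{L^2_\kappa}\le C(X+D).\tag{3.7}$$

**The energy.** For $i\in\{0,j\}$ let $E_i=\sum_{|\alpha|\le i}\int\rho|\partial^\alpha w|^2+\|h\|_i^2$. Apply $\partial^\alpha$ to the equations as written, and test with $(\partial^\alpha w,\partial^\alpha h)$. The coupling terms cancel by (2.1). The operator $L$ has constant coefficients, so no commutator contains $\nu$.

We have $\|\rho_t\|_{L^\infty}\le C\|u\|_m$ and $\|w\|_0\le C(\|\nabla w\|_0+|\overline{\rho w}|)$. For $\nu\ge\mu$ it follows that

$$\begin{aligned}E_i'+c\big(\|w\|_{i+1}^2+\|h\|_{i,+}^2\big)\le{}&C\|u\|_mE_i+C\|(f_1,f_3)\|_jE_i^{1/2}\\&+C\big(\|f_2\|_{j-1}^2+\|f_4\|_{j,-}^2+|\overline{\rho w}|^2\big)+C\mathbf 1_{i=j}\|w_t\|_{j-1}\|w\|_j .\end{aligned}$$

The last term comes from $[\partial^\alpha,\rho]w_t$. Choose $\kappa_0$ so that half the dissipation dominates $2\kappa_0E_i$. Multiply by $\exp(2\kappa t-C\int_0^t\|u\|_m)$ and integrate.

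Put $D_1=D+\|f_4\|_{L^2_\kappa H^j(\mathcal V')}$. The case $i=0$ gives $\|w\|_{L^2_\kappa H^0}\le CD_1$. The case $i=j$, with (3.7), gives

$$X^2\le CD_1^2+CDX+C(X+D)\|w\|_{L^2_\kappa H^j}.$$

By interpolation, $\|w\|_{L^2_\kappa H^j}\le\eta X+C_\eta D_1$. Hence

$$X\le C(K)\big(D+\|f_4\|_{L^2_\kappa H^j(\mathcal V')}\big).\tag{3.8}$$

The same argument applies to the first equation alone, with $\operatorname{div}\tau(h)$ included in $f_2$. It gives

$$\|w\|_{L^2_\kappa H^{j+1}}\le C(K)\big(D+\|\tau(h)\|_{L^2_\kappa H^j}\big).\tag{3.9}$$

**The term $f_4$.** Insert (3.5) in (3.8), and choose $\eta_*$ so that its contribution is absorbed. For the term containing $K'$, use (3.9) at time $\min(t,K')$ and the last inequality in (2.1). For every $\eta>0$ we get

$$X(t)\le CD(t)+C\eta X(t)+C_\eta\Big(\int_0^{\min(t,K')}X^2\Big)^{1/2}.$$

Take $\eta$ small and apply Gronwall's lemma to get $X\le CD$. The bound on $\operatorname{div}w$ then follows from (3.6). ∎

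### 3.3 Large densities

**Lemma 3.3.** Let $\rho_t+\operatorname{div}(\rho u)=0$ on $[0,T]$, with $u=\epsilon W[\rho]+y$ and $\bar\rho=1$. Suppose that $\rho(0)\ge1/K$, $\|\rho(0)\|_m\le K$, and, for some $\beta\le1$,

$$\int_0^T\|y\|_m\le K,\qquad\int_t^T\|\operatorname{div}y\|_m\le\beta e^{-\gamma\epsilon t}\quad(0\le t\le T).$$

Then $\rho\ge1/C$ and $\|\rho-1\|_m\le C(\|\rho(0)-1\|_m+\beta)e^{-\gamma\epsilon t}$. The constant $C=C(K)$ is independent of $\epsilon$ and $T$.

*Proof.* Rescale time so that $\epsilon=1$. An integration by parts in time gives, for $b>0$ with $b\ne\gamma$,

$$\int_0^te^{-b(t-s)}\|\operatorname{div}y\|_m\,ds\le C_b\,\beta\,e^{-\min(b,\gamma)t}.\tag{3.10}$$

Let $\ell=\log\rho$. Then $D_t\ell=-(P(\rho)-\overline{P(\rho)})-\operatorname{div}y$. Its values along two trajectories of $u$ satisfy

$$\tfrac d{dt}|\ell_1-\ell_2|\le-|P(e^{\ell_1})-P(e^{\ell_2})|+C\|\operatorname{div}y\|_m .$$

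Since $\bar\rho=1$, the function $\ell$ vanishes somewhere. Therefore $\|\ell\|_{L^\infty}\le\operatorname{osc}\ell\le C$. On this range $|P(e^{\ell_1})-P(e^{\ell_2})|\ge b|\ell_1-\ell_2|$ for some $b\in(0,\gamma)$. By (3.10), $\|\ell\|_{L^\infty}\le Ce^{-bt}$.

Let $N^2=\sum_{1\le|\alpha|\le m}\|\partial^\alpha\ell\|_0^2$. Moser's inequalities, whose constants now depend only on $K$, give $N\simeq\|\ell\|_m\simeq\|\rho-1\|_m$ and $\|W\|_{m+1}\le CN$. For $|\alpha|\le m$ they also give

$$\|P(e^\ell)-P(1)-P'(1)\ell\|_m+\|[\partial^\alpha,W\cdot\nabla]\ell\|_0\le C\big(\|\ell\|_{L^\infty}+\|\nabla W\|_{L^\infty}\big)N.$$

Therefore

$$N'+P'(1)N\le C\big(\|y\|_m+\|\ell\|_{L^\infty}+\|\nabla W\|_{L^\infty}\big)N+\|\operatorname{div}y\|_m.\tag{3.11}$$

As in Beale–Kato–Majda [15], split $\nabla W=\nabla^2\Delta^{-1}(P-\bar P)$ into dyadic blocks below and above frequency $2^n$. This gives

$$\|\nabla W\|_{L^\infty}\le C(1+n)\|\ell\|_{L^\infty}+C2^{-n}N.$$

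With $n=\lceil t+\log_2(2+N)\rceil$ we obtain $\|\nabla W\|_{L^\infty}\le Ce^{-ct}\log(2+N)$. Gronwall's lemma for $\log(2+N)$ now shows that $N\le C$.

The coefficient of $N$ on the right of (3.11) thus has bounded integral. A second application of Gronwall's lemma, with (3.10) for $b=P'(1)$, finishes the proof. ∎

### 3.4 The slow correctors

The matrix $\nabla W$ is symmetric, so $\nabla_RG=(\nabla W)R$ and $\tau(G)=\sigma\nabla W$. This gives the exact identities

$$\mathcal FG=\mathcal B(\nabla W,1),\qquad\epsilon\big(LW+\operatorname{div}\tau(G)\big)=\nabla P(\rho).\tag{3.12}$$

Suppose $\rho_t+\operatorname{div}(\rho u)=0$, $\rho\ge1/K$ and $\|\rho\|_m\le K$. Then

$$\begin{gathered}\|W\|_{m+1}+\|G\|_{m,+}\le C\|\rho-1\|_m,\\ \|W_t\|_m+\|D_tG\|_{m-1}\le C\|u\|_m,\qquad\|D_tG\|_m\le C\|u\|_{m+1}.\end{gathered}\tag{3.13}$$

The first two bounds follow from the definitions and $\|\rho_t\|_{m-1}\le C\|u\|_m$. For the last, compute

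$$\operatorname{div}D_tW=-\rho P'(\rho)\operatorname{div}u-\tfrac d{dt}\overline{P(\rho)}+\sum_i\partial_iu\cdot\nabla W_i,$$

$$\partial_iD_tW_l-\partial_lD_tW_i=\partial_iu\cdot\nabla W_l-\partial_lu\cdot\nabla W_i .$$

Both right sides are bounded in $H^m$ by $C\|u\|_{m+1}$. The same then holds for $\nabla D_tW$, and hence for $D_t\nabla W=\nabla D_tW-\nabla W\nabla u$.

## 4. Proof of Theorem 1

Constants depend only on $M$ and the fixed parameters. The number $\delta_0\le1$ is chosen last. With either definition of $\delta$,

$$\nu\ge1/\delta_0,\qquad\epsilon+(1+A+A^2)/\nu\le C\delta .$$

### Step 1. The bootstrap assumptions

Take the maximal solution from Lemma 2.1 and put $y=u-\epsilon W[\rho]$. Suppose that, for some $T$ below the maximal time,

$$\int_0^T\big(\|y-v\|_m+\|y-v\|_m^2\big)\le1,\qquad\beta_T:=\sup_{t\le T}e^{\gamma\epsilon t}\int_t^T\|\operatorname{div}y\|_m\le1.\tag{4.1}$$

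Both quantities are continuous in $T$ and vanish at $T=0$. We will bound both by $C\delta$.

Put $a_T=\|\rho_0-1\|_m+\beta_T$. Lemma 3.3 and (3.13) give, on $[0,T]$,

$$\rho\ge1/C,\qquad\|\rho-1\|_m\le Ca_Te^{-\gamma\epsilon t},\qquad\int_0^T\big(\|u\|_m+\|u\|_m^2\big)\le C.\tag{4.2}$$

This fixes $K$ in Lemma 3.2. Choose $\kappa=\min\{\kappa_0,1/(3M)\}$, and take $\delta_0$ so small that $\gamma\epsilon\le\kappa/2$. The function

$$\Gamma(t)=\epsilon^2a_Te^{(\kappa-\gamma\epsilon)t}$$

is nondecreasing, and $\epsilon^2\|W\|_{L^2_\kappa H^{m+1}}\le C\Gamma$.

### Step 2. The limit solution and its pressure

The energy estimate for $\varphi$ gives

$$\tfrac d{dt}\|\varphi\|_{m-1}^2+\|\varphi\|_{m-1,+}^2\le Ce^{-2t/M}.$$

The pressure solves $\mathcal D_\varrho\Pi=\operatorname{div}\big(v\cdot\nabla v-\varrho^{-1}(\mu\Delta v+\operatorname{div}\tau(\varphi))\big)$. By Lemma 3.1,

$$n(t):=\|v\|_m+\|\varphi\|_m+\|v_t\|_{m-2}+\|\Pi\|_{m-1}\le C\big(e^{-t/M}+\|\tau(\varphi)\|_{m-1}\big).$$

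Hence $\int_0^\infty e^{4\kappa t}n^2\le C$. In particular $\Lambda:=\|u\|_m+e^{\kappa t}n$ satisfies $\int_0^T\Lambda^2\le C$.

In case (R) we also have

$$\sup_t\|\varphi\|_{m-1,+}\le C.\tag{4.3}$$

Indeed, (2.2) bounds $\mathcal B(\nabla v,1+\varphi)$ in $L^2(\mathbb R_+;H^{m-1})$. Testing the equation in $H^{m-1}$ with spectral truncations of $\mathcal F\varphi$ and applying Gronwall's lemma gives (4.3).

To remove $\nabla\Pi$, solve $\theta_t+\nu\mathcal D_\rho\theta=\Pi$ with $\theta(0)=0$, and set $q=\rho^{-1}\nabla\theta$. Then $(\rho q)_t=\nu\nabla\operatorname{div}q+\nabla\Pi$. By (3.2), and by (2.2) when $k>1$,

$$\sqrt\nu\|q\|_{L^\infty_\kappa H^{m-1}}+\nu\|q\|_{L^2_\kappa H^m}\le C,\qquad\nu\|q\|_{L^\infty_\kappa H^{m-1}}\le C\ \text{ if }k>1.\tag{4.4}$$

### Step 3. The difference estimate

Set

$$w=u-v-z-q-\epsilon W,\qquad h=g-\varphi-\epsilon G,\qquad X=X_{m-1}[w,h].$$

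Then $\|(w,h)(0)\|_{m-1}\le C\delta$. Subtracting the equations and using (3.12), we find

$$\begin{aligned}\rho w_t-Lw-\operatorname{div}\tau(h)={}&-\rho\big[(u-v)\cdot\nabla u+v\cdot\nabla(u-v)\big]-(\rho-\varrho)(v_t+v\cdot\nabla v)\\&-\epsilon\rho W_t-(\rho-\rho_0)z_t+\rho_tq+\mu\Delta\mathbb P(z+q),\\[1mm] D_th+\mathcal Fh-\mathcal B(\nabla w,1)={}&\mathcal B(\nabla(z+q),1)+\mathcal B(\nabla(u-v),\varphi)-(u-v)\cdot\nabla\varphi\\&+\mathcal B(\nabla u,h+\epsilon G)-\epsilon D_tG,\\[1mm] \overline{\rho w}={}&-\overline{(\rho-\varrho)v}-\overline{(\rho-\rho_0)z}.\end{aligned}$$

By (3.3), (4.2) and (4.4),

$$J(t):=\|u-v\|_{L^2(0,t;H^m)}\le X(t)+C\sqrt\delta .$$

The continuity equation gives

$$\|\rho(t)-\rho_0\|_{m-1}\le C\int_0^t\|u\|_m\le C\big(t+\sqrt t\,J(t)\big).\tag{4.5}$$

Since $(\rho-\varrho)_t+\operatorname{div}((\rho-\varrho)u)=-\operatorname{div}(\varrho(u-v))$, we also have

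$$\|\rho(t)-\varrho(t)\|_{m-1}\le C\Big(\delta+\int_0^t\|u-v\|_m\Big)\le C\big(\delta(1+t)+X(t)\big).\tag{4.6}$$

Expand $u-v=w+z+q+\epsilon W$ in the right sides above. We estimate the contribution of each term to $D$ in Lemma 3.2, with $j=m-1$. Recall that $f_1,f_3$ are measured in $H^{m-1}$, $f_2$ in $H^{m-2}$, and $f_4$ in $H^{m-1}(\mathcal V')$.

1. *Terms containing $w$ or $h$.* The term $\mathcal B(\nabla w,\varphi)-w\cdot\nabla\varphi$ goes into $f_4$. Its norm is at most $Ce^{-t/M}\|w\|_m$, which (3.5) allows for some $K'=K'(M)$. The others go into $f_2,f_4$ and are bounded by $C\Lambda\|(w,h)\|_{m-1}$. They contribute $C(\int_0^t\Lambda^2X^2)^{1/2}$.

2. *Terms containing $W$ or $G$.* These go into $f_2,f_4$. By (3.13) they are bounded by $C\epsilon(\|u\|_m+n)$. They contribute $C(\delta+\epsilon X+\Gamma)$.

3. *Terms containing $q$.* The terms $\rho q\cdot\nabla u$, $\rho v\cdot\nabla q$ and $\rho_tq$ go into $f_1$ and are bounded by $C\Lambda\|q\|_m$. The others go into $f_2,f_4$ and are bounded by $C\|q\|_m$. By (4.4) and Cauchy–Schwarz, they contribute $C/\nu$.

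4. *The terms $\rho z\cdot\nabla u$, $\rho v\cdot\nabla z$, $z\cdot\nabla\varphi$ and $(\rho-\rho_0)z_t$.* These go into $f_1,f_3$. By (3.3) and (4.5), their norms at time $s$ are at most
$$CA\big(1+\|u-v\|_m+s^{-1/2}J(s)\big)e^{-c\nu s}.$$
Together with the mean $\overline{(\rho-\rho_0)z}$, they contribute $C(A/\nu+A\nu^{-1/2}J)\le C(\delta+\sqrt\delta X)$.

5. *The terms $\mu\Delta\mathbb Pz$ and $\mathcal B(\nabla z,1+\varphi)$.* In general these go into $f_2,f_4$ and contribute $CA/\sqrt\nu$. In case (R) we put them into $f_1,f_3$ instead. By (2.2), (3.4) and (4.3), they then contribute $CA/\nu$. In both cases the contribution is at most $C\delta$.

6. *The two terms containing $\rho-\varrho$.* These occur in $f_2$ and in $\overline{\rho w}$, and are bounded by $Cn\|\rho-\varrho\|_{m-1}$. By (4.6) they contribute $C\delta+C(\int_0^t\Lambda^2X^2)^{1/2}$.

Lemma 3.2 therefore gives

$$X\le C(\delta+\Gamma)+C\sqrt\delta\,X+C\Big(\int_0^t\Lambda^2X^2\Big)^{1/2}.$$

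For small $\delta_0$, Gronwall's lemma yields $X\le C(\delta+\Gamma)$. In particular,

$$\|(w,h)(t)\|_{m-1}+\|w\|_{L^2((t-1)_+,t;H^m)}\le C\big(\delta e^{-\kappa t}+\epsilon^2a_Te^{-\gamma\epsilon t}\big).\tag{4.7}$$

Sum over unit time intervals and use $y-v=w+z+q$. We obtain

$$\int_0^T\big(\|y-v\|_m+\|y-v\|_m^2\big)\le C\delta,\qquad\|g(t)\|_{m-1}\le Me^{-t/M}+C\delta.\tag{4.8}$$

### Step 4. The top-order estimate

Put $\tilde z=z$ if $\|\rho_0\|_{m+1}\le M$. Otherwise $A\le M$, and we put $\tilde z=0$. Set

$$\tilde w=y-\tilde z,\qquad\tilde h=g-\epsilon G,\qquad\tilde X=X_m[\tilde w,\tilde h].$$

In both cases $\|(\tilde w,\tilde h)(0)\|_m\le C$ and $\|\tilde z\|_{L^2_\kappa H^{m+1}}\le C\sqrt\delta$. Also $\overline{\rho\tilde w}=-\overline{\rho\tilde z}$. By (3.12), the pair solves the system of Lemma 3.2 with $j=m$, $f_3=0$ and

$$\begin{aligned}f_1&=-\rho u\cdot\nabla\tilde z-(\rho-\rho_0)\tilde z_t,\\ f_2&=-\rho u\cdot\nabla(\tilde w+\epsilon W)-\epsilon\rho W_t+\mu\Delta\mathbb P\tilde z,\\ f_4&=\mathcal B(\nabla\tilde z,1)+\mathcal B(\nabla u,g)-\epsilon D_tG.\end{aligned}$$

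The term $f_1$ vanishes unless $\|\rho_0\|_{m+1}\le M$. In that case the equation $D_t(\rho-\rho_0)=-\rho\operatorname{div}u-u\cdot\nabla\rho_0$ gives

$$\|\rho(t)-\rho_0\|_m\le C\int_0^t\|u\|_{m+1}\le C\sqrt t\,(1+\tilde X(t)).$$

With (3.3) and (4.2), this shows $\|f_1\|_{L^1_\kappa H^m}\le C\sqrt\delta(1+\tilde X)$.

Next, by (3.13),

$$\|f_2\|_{m-1}\le C\big(\|u\|_m\|\tilde w\|_m+\epsilon\|u\|_m+\|\tilde z\|_{m+1}\big),$$

$$\|f_4\|_{m,-}\le C\big(\|\tilde z\|_{m+1}+(\|g\|_{m-1}+\epsilon)\|u\|_{m+1}+\|u\|_m\|g\|_m\big).$$

Insert $u=\tilde w+\tilde z+\epsilon W$ and $g=\tilde h+\epsilon G$ in the last bound, and use (4.8):

$$\begin{aligned}\|f_4\|_{m,-}\le{}&C(e^{-t/M}+\delta)\|\tilde w\|_{m+1}\\&+C\big(\|\tilde z\|_{m+1}+(\|u\|_m+\epsilon)\|\tilde h\|_m+\epsilon\|u\|_m+\epsilon^2\|W\|_{m+1}\big).\end{aligned}$$

For small $\delta_0$ this has the form (3.5). Altogether,

$$D\le C(1+\Gamma)+C\sqrt\delta\,\tilde X+C\Big(\int_0^t\Lambda^2\tilde X^2\Big)^{1/2}.$$

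Lemma 3.2 and Gronwall's lemma give

$$\tilde X(t)+\nu e^{\kappa t}\int_{(t-1)_+}^t\|\operatorname{div}\tilde w\|_m\le C(1+\Gamma(t)).\tag{4.9}$$

Sum over unit intervals, and use (3.3) for $\operatorname{div}\tilde z$. This gives

$$\int_t^T\|\operatorname{div}y\|_m\le\frac C\nu\big(e^{-\kappa t}+\epsilon e^{-\gamma\epsilon t}+Ae^{-c\nu t}\big).$$

Hence $\beta_T\le C(1+A)/\nu\le C\delta$.

### Step 5. Global existence and (1.3)–(1.5)

For small $\delta_0$, the last bound and (4.8) strictly improve (4.1). So all the estimates hold up to the maximal time, with $a_T\le Ca$. By (4.2), (4.9) and Lemma 2.1, the maximal time is infinite.

Estimate (1.3) follows from (4.2). Estimate (1.4) follows from (4.9), together with (3.3) when $\tilde z=0$.

Since $\rho q$ and $\rho_0z$ are gradients,

$$\mathbb P(\rho u-\varrho v)=\mathbb P\big(\rho w+(\rho-\varrho)v+(\rho-\rho_0)z+\epsilon\rho W\big).$$

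By (4.8), $J\le C\sqrt\delta$. Then (4.5) and (3.3) give $\|(\rho-\rho_0)z\|_{m-1}\le C\delta e^{-\kappa t}$. The first inequality in (4.6) gives

$$\|\rho(t)-\varrho(t)\|_{m-1}\le C\delta(1+t).\tag{4.10}$$

Also $g-\varphi=h+\epsilon G$ and $u-z-v=w+q+\epsilon W$. Thus (1.5) and the assertions following it are consequences of (4.4) and (4.7).

### Step 6. The density for all times

Since $\|\varrho_t\|_{m-1}\le Ce^{-t/M}$, the limit $\varrho_\infty$ exists. It satisfies $\varrho_\infty\ge1/M$, $\|\varrho_\infty\|_m\le M$ and $\|\varrho-\varrho_\infty\|_{m-1}\le Ce^{-t/M}$.

The field $W[r]$ is one derivative smoother than $r$. Iterating the linear continuity equation, with bounds in $H^m$ and contraction in $L^2$, therefore gives a local solution $r$. Lemma 3.3 with $y=0$ makes it global, with $\|r(s)-1\|_m\le Ce^{-\gamma s}$. The equation also gives $\|r(s)-\varrho_\infty\|_{m-1}\le Cs$.

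Write $r$ for $r(\epsilon t)$. Put $\hat\rho=r+\varrho-\varrho_\infty$ and $\xi=\rho-\hat\rho$. Then

$$\xi_t+\operatorname{div}(\xi u)=-\operatorname{div}F-\epsilon\operatorname{div}\big(r(W[\rho]-W[r])\big),$$

$$F=\hat\rho\,(y-v)+(r-\varrho_\infty)v+\epsilon(\varrho-\varrho_\infty)W[\rho].$$

By (4.8), $\int_0^\infty\|F\|_{m-1}\le C\delta$.

We have $\|W[\rho]-W[r]\|_{m-1}\le C\|\rho-r\|_{m-2}$. Moreover $P(\rho)-P(r)=\pi\,(\rho-r)$ for a function $\pi$ with $\|\pi-P'(1)\|_m\le Ce^{-\gamma\epsilon t}$. Since $\rho-r$ has mean zero, it follows that

$$\big\|\operatorname{div}\big(r(W[\rho]-W[r])\big)-P'(1)(\rho-r)\big\|_{m-2}\le Ce^{-\gamma\epsilon t}\|\rho-r\|_{m-2}.$$

Now $\rho-r=\xi+\varrho-\varrho_\infty$, and the term $-\epsilon P'(1)\xi$ has a favorable sign. Hence

$$\tfrac d{dt}\|\xi\|_{m-2}\le C\big(\|u\|_m+\epsilon e^{-\gamma\epsilon t}\big)\|\xi\|_{m-2}+C\|F\|_{m-1}+C\epsilon e^{-t/M}.$$

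Since $\|\xi(0)\|_{m-2}\le\delta$, Gronwall's lemma proves (1.6). ∎

## 5. Proofs of Theorems 2 and 3

### Proof of Theorem 2(a)

Put $v_0=\mathbb P_{\rho_0}u_0$. The stationary triple $(\rho_0,0,0)$ is an $M$-decaying solution of (I). By interpolation, $\|(v_0,g_0)\|_{m-1}\le C\eta_0^{1/m}$.

Keep $(\rho_0,v_0,g_0)$ fixed and use it as data for (C). For small $\eta_0$ and all large bulk viscosities, Theorem 1 applies with the stationary reference solution. We let the viscosity tend to infinity in this auxiliary family, for which $z=0$.

By Section 4, $(\rho,u,g)$ is bounded in $L^\infty H^m$, $g$ is bounded in $L^2_{\rm loc}H^m(\mathcal V)$, and $\operatorname{div}u\to0$ in $L^1_{\rm loc}H^m$. The equations bound $\rho_t$ and $\partial_t\mathbb P(\rho u)$ in $L^2_{\rm loc}H^{m-2}$. Along a subsequence, $\rho$ and $\mathbb P(\rho u)$ therefore converge in $C_{\rm loc}H^{m-1}$, and $g$ converges weakly.

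We have

$$\mathbb P_\rho u=\mathbb P_\rho\big(\rho^{-1}\mathbb P(\rho u)\big),\qquad\|u-\mathbb P_\rho u\|_0\le C\|\operatorname{div}u\|_0.\tag{5.1}$$

As an operator on $L^2$, $\mathbb P_\rho$ depends continuously on $\rho$ in $L^\infty$. So $u$ converges in $L^1_{\rm loc}L^2$, and by interpolation in $L^2_{\rm loc}W^{1,\infty}$.

The system is linear in $g$. We can thus pass to the limit in the continuity equation, the projected momentum equation and the Fokker–Planck equation. The limit $(\varrho,v,\varphi)$ solves (I) with data $(\rho_0,v_0,g_0)$.

Time difference quotients in $v=\mathbb P_\varrho(\varrho^{-1}\mathbb P(\varrho v))$, with the elliptic estimate of Lemma 3.1, give $v_t\in L^2_{\rm loc}H^{m-2}$. The same then holds for $\nabla\Pi$. By (1.3) and (1.4), the solution is $M'$-decaying, with $M'$ depending only on $M$. It is unique by Lemma 2.1.

Finally, decrease $\eta_0$ so that $\nu^{-1}+A\nu^{-1/2}\le\delta_0(M')$. Apply Theorem 1 to the original data and this limit solution. ∎

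### Proof of Theorem 2(b)

We use the classical free-energy argument (see [16]). Let $f=1+\varphi\ge0$ and $0<\eta\le1$. Test the Fokker–Planck equation with $\log(f+\eta)$ minus its mean in $R$. The entropy $\iint(f+\eta)\log(f+\eta)\,\psi_\infty$ is nonnegative by Jensen's inequality, and is initially bounded uniformly in $\eta$. Hence

$$\int_0^t\!\!\iint\frac f{f+\eta}\,(\nabla v)R\cdot\nabla_Rf\,\psi_\infty\ge-C.$$

Since $\nabla_Rf=0$ almost everywhere on $\{f=0\}$, letting $\eta\to0$ gives $\int_0^t\!\int\nabla v:\tau(\varphi)\ge-C$. The kinetic energy identity then yields $\int_0^\infty\|\nabla v\|_0^2<\infty$.

Because $\varphi$ is bounded in $L^\infty_x(\mathcal H)$, we also have

$$\tfrac d{dt}\|\varphi\|_0^2+\|\varphi\|_{0,+}^2\le C\|\nabla v\|_0^2 .$$

Thus $\|v\|_0^2+\|\varphi\|_0^2$ is integrable in time. At some time $t_1$ it is small enough for part (a), with $M$ given by the uniform bounds on the solution. By uniqueness, the solution decays exponentially after $t_1$. ∎

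### Proof of Theorem 3

(a) Here $z=0$ and $\delta=1/\nu$. The map $S\mapsto R\cdot SR-\sigma\operatorname{tr}S$ is injective on symmetric matrices. Hence

$$C\|G[\rho]\|_0\ge\|\nabla W[\rho]\|_0=\|P(\rho)-\overline{P(\rho)}\|_0 .$$

By (4.10), the right side converges to $\|P(\varrho)-\overline{P(\varrho)}\|_0$, locally uniformly in time. This number is positive. It is independent of $t$ because the flow of $v$ preserves measure.

Recall that $g-\varphi=h+\epsilon G$ and $u-v=w+q+\epsilon W$. By (4.4) and (4.7), both lower limits are at least $c-Ce^{-\kappa t}$, with $c>0$ independent of $t$. This is positive for large $t$.

(b) For small $\alpha$ and large $\nu$, Theorem 1 applies with the reference solution $(1,0,0)$. The layer is

$$z(t)=\alpha\sqrt\nu\,\nabla\phi(\nu t),\qquad\phi(s)=e^{-s}\cos x_1+e^{-4s}\cos2x_2 .$$

By (1.3), (1.4) and (4.9),

$$\|\rho-1\|_m\le C\nu^{-1/2},\qquad\|u-z\|_m\le C,\qquad\|\tau(g)\|_{L^2(0,1;H^m)}\le C.$$

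Also $\int_0^\infty\|z\|_m\le C\nu^{-1/2}$ and $\int_0^\infty\|z\|_m^2\le C$. Take the curl of the conservative momentum equation and integrate in time. For $t\le1$ we get, in $L^2$,

$$\operatorname{curl}(\rho u)(t)=-\alpha^2\int_0^{\nu t}\operatorname{curl}\operatorname{div}(\nabla\phi\otimes\nabla\phi)\,ds+O\big(\sqrt t+\nu^{-1/2}\big).$$

Finally,

$$\operatorname{curl}\operatorname{div}(\nabla\phi\otimes\nabla\phi)=\nabla\Delta\phi\times\nabla\phi=6e^{-5s}\sin x_1\sin2x_2\,e_3 .$$

Letting $\nu\to\infty$ proves the claim. ∎
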